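\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[left=1.25in,right=1.25in,top=1.2in,bottom=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ceiling}[1]{\left\lceil#1\right\rceil}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\title{A first moment lower bound on the multicolor size-Ramsey numbers of hypergraph paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a $k$-uniform hypergraph $F$, let $\hat{R}_r(F)$ be the fewest edges that a $k$-uniform hypergraph can have if all of its $r$-edge-colorings contain a monochromatic~$F$. Bal, DeBiasio, and Lo proved that the tight path satisfies $\hat{R}_r(P_n^{(k)})=\Omega_k(r^kn)$, and more generally that the $\ell$-overlapping path satisfies $\hat{R}_r(P_n^{(k,\ell)})=\Omega_k(r^{\floor{k/(k-\ell)}}n)$. Their proof passes through link graphs and the size-Ramsey numbers of short paths.

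We give a self-contained one-page proof which needs neither: once the vertices of large degree have been dealt with in the usual way, a uniformly random coloring works. The proof gives the stronger bound $\Omega_k(r^{\ceiling{k/(k-\ell)}}n)$, which they asked for. Repeating the random coloring also gives a short proof of their theorem on short paths, with constants that, for tight paths, do not depend on the uniformity.
\end{abstract}

\section{Introduction}

For $k$-uniform hypergraphs $H$ and $F$, the notation $H\to_r F$ means that the edges of $H$ cannot be colored with $r$ colors without creating a monochromatic copy of~$F$. The least number of edges of such an $H$ is the \emph{$r$-color size-Ramsey number} $\hat{R}_r(F)$, and the least number of vertices is the \emph{$r$-color Ramsey number} $R_r(F)$.

Let $1\leq \ell\leq k-1$ be integers. Throughout the paper we set
\[
s:=k-\ell \qquad\text{and}\qquad q:=\ceiling{\frac{k}{k-\ell}},
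\]
so that $2\leq q\leq k$. The \emph{$(k,\ell)$-path} with $m$ edges has vertices $1,\dots,n$, where $n=\ell+ms$, and edges
\[
e_i=\{(i-1)s+1,\dots,(i-1)s+k\},\qquad i=1,\dots,m.
\]
We denote it by $P_n^{(k,\ell)}$, or by $Q_m$ when it is more convenient to count edges. Note that $m\geq n/k$. When $\ell=k-1$ this is the \emph{tight path} $P_n^{(k)}$, and when $k=2$ it is the ordinary path $P_n$.

Beck~\cite{B} showed that $\hat{R}_2(P_n)$ is linear in $n$. For $r$ colors, Dudek and Pra{\l}at~\cite{DP} proved the lower bound $\Omega(r^2n)$ and Krivelevich~\cite{K} proved the upper bound $O((r^2\log r)n)$; Beke, Li, and Sahasrabudhe~\cite{BLS} recently showed that the latter is the correct order. The hypergraph problem was raised by Dudek, La Fleur, Mubayi, and R\"odl~\cite{DLMR}. Letzter, Pokrovskiy, and Yepremyan~\cite{LPY} proved that $\hat{R}_r(P_n^{(k)})=O_{r,k}(n)$, and Winter~\cite{W} gave lower bounds for two colors. For fixed $k$ and growing $r$, the main result of Bal, DeBiasio, and Lo is the following.

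\begin{theorem}[Bal, DeBiasio, and Lo~{\cite[Corollary 1.4]{BDL}}]\label{thm:BDL}
For all integers $r\geq 2$ and $1\leq \ell\leq k-1$ and all sufficiently large $n$, we have $\hat{R}_r(P_n^{(k,\ell)})=\Omega_k(r^{\floor{k/(k-\ell)}}n)$. In particular, $\hat{R}_r(P_n^{(k)})=\Omega_k(r^kn)$.
\end{theorem}

Their proof has three parts, which we describe for tight paths. First, by coloring link graphs in a suitable order and controlling how these colorings interact, they prove the reduction
\begin{equation}\label{eq:reduction}
\hat{R}_r(P_n^{(k)})\geq \tfrac1k\,\hat{R}_r(P_{2k-2}^{(k-1)})\,R_r(P_{n-c_0}^{(k)})
\quad\text{for } n\geq c_0:=2k^2\hat{R}_r(P_{2k-2}^{(k-1)}).
\end{equation}
Second, they bound the Ramsey number in \eqref{eq:reduction}. Third, and this is the hardest part, they bound the size-Ramsey number of the short path. For this they build a hierarchy of auxiliary hypergraphs, use it to define ``dangerous'' pairs of edges, and find a coloring which separates all such pairs.

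In this paper we prove the following strengthening of Theorem~\ref{thm:BDL} directly, by computing a single expectation.

\begin{theorem}\label{thm:main}
For all integers $r\geq 2$, $1\leq \ell\leq k-1$, and $m\geq 4k\log_2 r$, we have
\[
\hat{R}_r(Q_m)>\frac{(r/6)^q\,m}{k^2\,k!}.
\]
In particular, for $n\geq 4k^2\log_2r$ we have $\hat{R}_r(P_n^{(k,\ell)})=\Omega_k(r^{\ceiling{k/(k-\ell)}}n)$ and $\hat{R}_r(P_n^{(k)})=\Omega_k(r^kn)$.
\end{theorem}

This gains a factor of $r$ over Theorem~\ref{thm:BDL} whenever $k-\ell$ does not divide $k$. The exponent $\ceiling{k/(k-\ell)}$ was obtained for $\ell\leq k/2$ by a separate argument in~\cite[Theorem 1.7]{BDL}, and the remaining cases were left open in~\cite[Section 6]{BDL}.

The tools we use are standard. Treating the vertices of large degree separately is common to the earlier lower bounds~\cite{K,BD,BDL,BLS}. Bounding the number of copies of the target in terms of the number of edges of the host, and then coloring at random, is the method that Erd\H{o}s and Rousseau~\cite{ER} used for complete bipartite graphs. Our contribution is to notice that these two steps are already enough, because the vertices of a $(k,\ell)$-path are covered by a connected chain consisting of roughly one in every $q-1$ of its edges.

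Short paths play no role in the proof of Theorem~\ref{thm:main}. However, the same method also gives a simple proof of the result on short paths in~\cite[Theorem 1.3]{BDL}.

\begin{theorem}\label{thm:short}
For all integers $r\geq 2$, $1\leq \ell\leq k-1$, and $1\leq p\leq k/s$, we have
\[
\frac{(r/16)^p}{((ps)!)^2}<\hat{R}_r(Q_{p+1})\leq (6pr)^p,
\]
and thus $\hat{R}_r(Q_{p+1})=\Theta_k(r^p)$. In particular, $\hat{R}_r(P_{k+p}^{(k)})=\Theta_p(r^p)$ for all $1\leq p\leq k$.
\end{theorem}

In the last statement the constants do not depend on $k$, which answers the tight case of~\cite[Problem 6.1]{BDL}. Finally, at the cost of a smaller constant, we can remove the logarithmic condition on $m$ from Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:all}
For all integers $r\geq 2$, $1\leq \ell\leq k-1$, and $m>q$, we have
\[
\hat{R}_r(Q_m)>\frac{(r/16)^q\,m}{2k^2(k!)^2}.
\]
In particular, $\hat{R}_r(P_n^{(k)})=\Omega_k(r^kn)$ for all $n\geq 2k$.
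\end{theorem}

This range of $m$ is best possible, since $\hat{R}_r(Q_q)=\Theta_k(r^{q-1})$ by Theorem~\ref{thm:short}.

\subsection{Notation}

A \emph{$k$-graph} is a $k$-uniform hypergraph, and $|H|$ is the number of edges of $H$. The \emph{degree} of a vertex is the number of edges containing it, and $\Delta(H)$ is the maximum degree. All colorings are edge-colorings. A \emph{partial $t$-coloring} assigns one of $t$ colors to some of the edges and leaves the others uncolored. Constants hidden by $O$, $\Omega$, and $\Theta$ depend only on the parameters in the subscript.

\subsection{Organization of Paper}

The whole proof of Theorem~\ref{thm:main} is contained in Sections~\ref{sec:obs} and~\ref{sec:main}. The additional results, Theorems~\ref{thm:short} and~\ref{thm:all}, are proved in Sections~\ref{sec:short} and~\ref{sec:all}. Section~\ref{sec:conclusion} contains some remarks and an open problem.

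\section{Large degrees and the number of paths}\label{sec:obs}

Two edges $e_i$ and $e_j$ of $Q_m$ meet exactly when $|i-j|s<k$; that is,
\begin{equation}\label{eq:meet}
e_i\cap e_j\neq\emptyset \quad\text{if and only if}\quad |i-j|\leq q-1.
\end{equation}
Each direction of \eqref{eq:meet} gives one observation. The coloring in the first is the one used for matchings by Alon, Frankl, and Lov\'asz~\cite{AFL}; see also~\cite[Proposition 2.1]{BDL} and~\cite{BLS}.

\begin{observation}\label{obs:degree}
Let $m>q$ and $t\geq 1$ be integers and let $D>0$. Every $k$-graph $H$ with $|H|\leq tDm/(2k^2)$ has a partial $t$-coloring with no monochromatic $Q_m$ in which the uncolored edges form a $k$-graph $G$ with $\Delta(G)\leq D$.
\end{observation}

\begin{proof}
Let $b=\ceiling{m/q}-1\geq 1$, so that $qb<m$ and $2b\geq b+1\geq m/k$. At most $k|H|/D\leq tm/(2k)\leq tb$ vertices have degree greater than $D$. Split them into sets $A_1,\dots,A_t$ of size at most $b$, and give each edge that meets one of these sets a color $i$ for which it meets $A_i$. Then $\Delta(G)\leq D$. By \eqref{eq:meet} we have $\Delta(Q_m)\leq q$, so $A_i$ meets at most $qb<m$ edges of any copy of $Q_m$. Hence no copy has color $i$.
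\end{proof}

\begin{observation}\label{obs:count}
For all $m\geq 2$, a $k$-graph $G$ with $\Delta(G)\leq D$ contains at most
\[
k!\,|G|\,(k!\,D)^{\ceiling{\frac{m-1}{q-1}}}
\]
copies of $Q_m$.
\end{observation}

\begin{proof}
Mark the edges $e_1,e_{1+(q-1)},e_{1+2(q-1)},\dots$ of $Q_m$, and also mark $e_m$. There are $\ceiling{\frac{m-1}{q-1}}$ marked edges after $e_1$, and by \eqref{eq:meet} each meets the previous marked edge. Since the edges are intervals, the marked edges cover all vertices of $Q_m$, so an embedding of $Q_m$ in $G$ is determined by its restrictions to them. There are $k!\,|G|$ ways to embed $e_1$. Each later marked edge contains a vertex which has already been embedded, and so it can be embedded in at most $k!\,D$ ways.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The idea is that when the maximum degree is a small multiple of $t^{q-1}$, Observation~\ref{obs:count} allows only about $t/2$ choices per edge of the path, while in a random $t$-coloring each edge has the required color with probability $1/t$.

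\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $t=\floor{r/2}\geq r/3$ and $D=(t/2)^{q-1}/k!$. Let $H$ be a $k$-graph with
\[
|H|\leq \frac{(r/6)^q\,m}{k^2\,k!}\leq\frac{(t/2)^q\,m}{k^2\,k!}=\frac{tDm}{2k^2}.
\]
Since $m\geq 4k>q$, Observation~\ref{obs:degree} gives a partial $t$-coloring with no monochromatic $Q_m$ whose uncolored edges form a $k$-graph $G$ with $\Delta(G)\leq D$. If $t=1$, then $D<1$ and nothing is left to color, so suppose that $t\geq 2$.

Color the edges of $G$ independently and uniformly at random with $t$ new colors. A given copy of $Q_m$ is monochromatic with probability $t^{1-m}$. We have $k!\,|G|\leq m(t/2)^q$ and $(q-1)\ceiling{\frac{m-1}{q-1}}\leq m+q-1$, so by Observation~\ref{obs:count} the expected number of monochromatic copies of $Q_m$ in $G$ is at most
\[
m\,(t/2)^{q}\cdot(t/2)^{m+q-1}\cdot t^{1-m}\leq \frac{m\,t^{2q}}{2^m}<1.
\]
The last inequality holds because $m\geq 4k\log_2r\geq 8$ implies $m\leq 2^{m/2}$ and $t^{2q}<r^{2k}\leq 2^{m/2}$. Thus some outcome is a coloring of $H$ with at most $2t\leq r$ colors and no monochromatic $Q_m$.
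\end{proof}

\section{Short $(k,\ell)$-paths}\label{sec:short}

In this section we prove Theorem~\ref{thm:short}. Recall that $1\leq p\leq k/s$.

\subsection{Upper bound}

The upper bound is not new, and we include it only for completeness. The construction is that of~\cite[Lemma 4.2]{BDL}, and it relies on the usual greedy bound for the Tur\'an number of a tight path (see~\cite{GKL}).

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:short}]
Let $K$ be the complete $p$-graph on $N=rp^2+p$ vertices. In any $r$-coloring of $K$, some color class has at least $\frac1r\binom{N}{p}>p\binom{N}{p-1}$ edges. As long as some $(p-1)$-set lies in between $1$ and $p$ edges of this class, delete those edges. Each $(p-1)$-set is used at most once, so some edges survive, and every $(p-1)$-subset of a surviving edge lies in more than $p$ surviving edges. A tight path on fewer than $2p$ vertices has at most $p$ vertices other than its last $p-1$. Hence any surviving edge extends greedily to a monochromatic tight path $x_1\dots x_{2p}$.

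Now replace the vertices $x$ of $K$ by disjoint $s$-sets $V_x$, and add one fixed set $U$ of $k-ps$ new vertices to every edge. This gives a $k$-graph $H$ with $\binom Np\leq(3N/p)^p\leq(6pr)^p$ edges. A tight path $x_1\dots x_{2p}$ in $K$ becomes a copy of $Q_{p+1}$ in $H$, with its vertices in the order $V_{x_1},\dots,V_{x_p},U,V_{x_{p+1}},\dots,V_{x_{2p}}$. Therefore $H\to_r Q_{p+1}$.
\end{proof}

\subsection{Lower bound}

For a short path, a random coloring may create some monochromatic copies. We uncolor an edge in each of them and try again with half as many new colors. (Beke, Li, and Sahasrabudhe~\cite{BLS} also color in rounds which become more efficient as the host gets sparser.) The next lemma does the bookkeeping.

\begin{lemma}\label{lem:halving}
Let $F$ be a $k$-graph, let $p\geq 1$, and let $0<a<|F|$. Suppose that for every integer $t\geq 1$, every $k$-graph $H$ with $|H|\leq at^p$ has a partial $2t$-coloring with no monochromatic $F$ and at most $2^{-p}|H|$ uncolored edges. Then $\hat{R}_r(F)>a(r/8)^p$ for all $r\geq 1$.
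\end{lemma}

\begin{proof}
We show by induction on $j\geq 0$ that if $|H|\leq a2^{jp}$, then $H$ can be colored with $2^{j+2}-3$ colors with no monochromatic $F$. For $j=0$ this holds since $|H|<|F|$. For $j\geq 1$, apply the hypothesis with $t=2^j$. This uses $2^{j+1}$ colors and leaves at most $a2^{(j-1)p}$ edges, for which $2^{j+1}-3$ new colors suffice by induction. To finish, note that the largest $j$ with $2^{j+2}-3\leq r$ satisfies $2^j>r/8$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:short}]
Let $a=2^{-p}((ps)!)^{-2}$ and let $H$ be a $k$-graph with $|H|\leq at^p$. Since $ps\leq k$, the first and last edges of $Q_{p+1}$ cover all of its vertices, and their common vertices lie in every edge. So a copy of $Q_{p+1}$ is determined by its first edge $e$, its last edge $f$, and orderings of the two $ps$-sets $e\setminus f$ and $f\setminus e$. In a uniformly random $t$-coloring of $H$, the expected number of monochromatic copies is therefore at most
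\[
((ps)!)^2\,|H|^2\,t^{-p}\leq 2^{-p}|H|.
\]
Fix a coloring with at most this many monochromatic copies and uncolor one edge of each. This verifies the hypothesis of Lemma~\ref{lem:halving}, which gives the stated bound.
\end{proof}

\section{An extension to all lengths}\label{sec:all}

Combining the two arguments covers the lengths between those in Theorem~\ref{thm:short} and those in Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We apply Lemma~\ref{lem:halving} with $F=Q_m$, $p=q$, and $a=m/(2^{q+1}k^2(k!)^2)$. Given $t\geq 1$, set $D=t^{q-1}/(2^q(k!)^2)$ and let $H$ be a $k$-graph with $|H|\leq at^q=tDm/(2k^2)$. Take the partial $t$-coloring from Observation~\ref{obs:degree}, and color the remaining $k$-graph $G$ uniformly at random with $t$ new colors. By Observation~\ref{obs:count}, the expected number of monochromatic copies of $Q_q$ in $G$ is at most
\[
(k!)^2\,|G|\,D\,t^{1-q}\leq 2^{-q}|H|.
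\]
Fix an outcome with at most this many such copies and uncolor one edge of each. Since $Q_q\subseteq Q_m$, the resulting partial $2t$-coloring of $H$ has no monochromatic $Q_m$. Thus $\hat{R}_r(Q_m)>a(r/8)^q$, as required.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Our proof bypasses the reduction \eqref{eq:reduction} rather than reproving it. The right-hand side of \eqref{eq:reduction} is $O_k(r^kn)$ (see~\cite[Section 2]{BDL}), so Theorem~\ref{thm:main} recovers it up to a factor depending on $k$. For small $r$ and $k$ its exact form gives better constants than ours, such as $\hat{R}_2(P_n^{(3)})\geq \frac{28}{9}n-O(1)$ in~\cite[Corollary 1.6]{BDL}. We also note that the lower bound in Theorem~\ref{thm:short} depends on $s$ as well as $p$, so it settles~\cite[Problem 6.1]{BDL} only when $k-\ell$ is bounded.

When $k=2$, the result of Beke, Li, and Sahasrabudhe~\cite{BLS} shows that Theorem~\ref{thm:main} is a factor of order $\log r$ away from the truth for long paths. It is natural to ask whether such a factor can be gained in every uniformity.

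\begin{problem}
Let $k\geq 3$. Is $\hat{R}_r(P_n^{(k)})=\Omega_k((r^k\log r)n)$ whenever $n$ is sufficiently large in terms of $r$ and $k$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AFL}
N.~Alon, P.~Frankl, and L.~Lov\'asz.
The chromatic number of Kneser hypergraphs.
\emph{Trans. Amer. Math. Soc.}, 298:359--370, 1986.

\bibitem{BD}
D.~Bal and L.~DeBiasio.
New lower bounds on the size-Ramsey number of a path.
\emph{Electron. J. Combin.}, 29(1):P1.18, 2022.

\bibitem{BDL}
D.~Bal, L.~DeBiasio, and A.~Lo.
A lower bound on the multicolor size-Ramsey numbers of paths in hypergraphs.
arXiv:2308.13255, 2023.

\bibitem{B}
J.~Beck.
On size Ramsey number of paths, trees, and circuits.~I.
\emph{J. Graph Theory}, 7(1):115--129, 1983.

\bibitem{BLS}
C.~Beke, A.~Li, and J.~Sahasrabudhe.
The multicolour size Ramsey number of a path.
arXiv:2511.16656, 2025.

\bibitem{DLMR}
A.~Dudek, S.~La Fleur, D.~Mubayi, and V.~R\"odl.
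On the size-Ramsey number of hypergraphs.
\emph{J. Graph Theory}, 86(1):104--121, 2017.

\bibitem{DP}
A.~Dudek and P.~Pra{\l}at.
On some multicolor Ramsey properties of random graphs.
\emph{SIAM J. Discrete Math.}, 31(3):2079--2092, 2017.

\bibitem{ER}
P.~Erd\H{o}s and C.~C. Rousseau.
The size Ramsey number of a complete bipartite graph.
\emph{Discrete Math.}, 113:259--262, 1993.

\bibitem{GKL}
E.~Gy\H{o}ri, G.~Y. Katona, and N.~Lemons.
Hypergraph extensions of the Erd\H{o}s--Gallai theorem.
\emph{European J. Combin.}, 58:238--246, 2016.

\bibitem{K}
M.~Krivelevich.
Long cycles in locally expanding graphs, with applications.
\emph{Combinatorica}, 39(1):135--151, 2019.

\bibitem{LPY}
S.~Letzter, A.~Pokrovskiy, and L.~Yepremyan.
Size-Ramsey numbers of powers of hypergraph trees and long subdivisions.
arXiv:2103.01942, 2021.

\bibitem{W}
C.~Winter.
Lower bound on the size-Ramsey number of tight paths.
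arXiv:2104.11788, 2021.

\end{thebibliography}

\end{document}
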